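\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title[Majority colourings with fewer than $2k$ colours]{On Generalised Majority Colourings of Digraphs with Fewer than $2k$ Colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A vertex colouring of a digraph is a $1/k$-majority colouring if every vertex shares its colour with at most a $1/k$ fraction of its out-neighbours. It is known that $2k$ colours always suffice, and the general form of the majority colouring conjecture asserts that $2k-1$ do.

We prove that there is an absolute constant $\gamma>0$ such that, for all sufficiently large $k$, already $(2-\gamma)k$ colours suffice for every digraph with minimum out-degree $\delta\ge k$ and maximum out-degree at most $e^{\gamma\delta}$. Neither the in-degrees nor the order of the digraph are restricted, and the assumption $\delta\ge k$ is best possible.

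In particular, for all sufficiently large $k$, the conjecture holds for every out-regular digraph.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Lov\'asz~\cite{Lovasz}, the vertices of every graph can be coloured with $k$ colours so that each vertex has at most a $1/k$ fraction of its neighbours in its own colour. Conditions of this kind have since been studied for edges of graphs~\cite{Bock,KKPW,APS,PP}, for hypergraphs~\cite{AiNan} and for digraphs~\cite{KOSZW}. A recurring question is how large the minimum degree has to be before colours can be saved. For strong majority edge colourings, P\k{e}ka{\l}a and Przyby{\l}o~\cite{PP} recently showed that three colours suffice from minimum degree $5$ on, and that this value is exact. They also emphasised the difference between problems in which every coloured object takes part in boundedly many constraints, where the Local Lemma applies, and problems in which it does not. This paper concerns the best known problem of the second kind.

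A \emph{$\frac1k$-majority colouring} of a digraph is a colouring of its vertices in which every vertex $v$ has at most $d^+(v)/k$ out-neighbours of its own colour. Kreutzer, Oum, Seymour, van der Zypen and Wood~\cite{KOSZW} showed that four colours suffice for $k=2$, and conjectured that so do three. A regular tournament on $2k-1$ vertices needs $2k-1$ colours, and the general form of the conjecture reads as follows; see~\cite{KOSZW,GKP}.

\begin{conjecture}\label{conj}
For every $k\ge2$, each digraph has a $\frac1k$-majority colouring with $2k-1$ colours.
\end{conjecture}

Gir\~ao, Kittipassorn and Popielarz~\cite{GKP} and, independently, Knox and \v{S}\'amal~\cite{KS} proved that $2k$ colours suffice. They weight the arcs by a Perron eigenvector and apply the argument of Lov\'asz, an idea which appears also in~\cite{Alon}. The remaining colour has been saved only in special cases. For $k=2$ these include sparse digraphs~\cite{ALSS}, tournaments of large minimum out-degree~\cite{GKP}, and digraphs whose minimum out-degree is large in terms of their order or of their maximum in-degree~\cite{KOSZW}. Cai, Xia and Yan~\cite{CXY} gave conditions of the last type for general $k$. See~\cite{BM} for a recent account and for the fractional version of the problem.

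These degree conditions make a random colouring succeed. A random colouring fails in two situations. If the out-degrees are of order $k$, then a constant proportion of the vertices violate their constraints. If the in-degrees are unrestricted, then the dependencies between the constraints are unbounded. We deal with both situations at once. We prove that for large $k$, every digraph with minimum out-degree $\delta\ge k$ and maximum out-degree at most $e^{\gamma\delta}$ has a $\frac1k$-majority colouring with $(2-\gamma)k$ colours, where $\gamma>0$ is an absolute constant; see Theorem~\ref{main}. The tournaments mentioned above have $\delta=k-1$, so $k$ is exactly the minimum out-degree at which a linear number of colours can be saved. It follows that Conjecture~\ref{conj} holds, for large $k$, for all out-regular digraphs. We do not settle the conjecture in full; Section~\ref{sec:remarks} describes what remains.

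The proof starts from the fact that the weighting argument can be nearly tight only on a part of the digraph which the random walk hardly ever leaves. We colour a small proportion of the vertices in advance, so that in every such part the precoloured classes have density noticeably above $1/(2k)$. These classes come from a random process in which arriving vertices expel their overloaded in-neighbours. Gaining slack by a partial random colouring is a standard idea for undirected graphs~\cite{MR}. To handle unbounded in-degrees, we cut the digraph into layers according to the stationary distribution of the walk, and shift the cuts as in~\cite{Baker}.

Section~\ref{sec:prelim} contains the notation and the deterministic lemmas. The random process is analysed in Section~\ref{sec:random}, and the main result is proved in Section~\ref{sec:main}. We close with a few remarks.

\section{Preliminaries}\label{sec:prelim}

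Digraphs are finite and have no loops or parallel arcs; opposite arcs are allowed. We call a digraph $D$ on a vertex set $V$ \emph{normal} if it is strongly connected and $d^+(v)=kc_v$ for every $v\in V$, where $c_v\ge2$ is an integer. The general case will be reduced to this one. In this section and the next, $D$ is normal and $\delta$ denotes its minimum out-degree.

Let $P(v,u)=1/d^+(v)$ if $vu$ is an arc, and $P(v,u)=0$ otherwise. We write $P(v,X)=\sum_{u\in X}P(v,u)$ and $(Pg)_v=\sum_uP(v,u)g_u$. Functions defined on a subset of $V$ are extended by zero. Let $\pi$ be the stationary distribution of $P$; it is positive. The \emph{load} of a set $X\subseteq V$ at $v$ is
\[ L_v(X)=|N^+(v)\cap X|/c_v=kP(v,X), \]
and $X$ is \emph{stable} if $L_v(X)<1$ for every $v\in X$.

Apart from the theorems of Brouwer and of Perron and Frobenius, and Wald's identity, we use three standard facts. The Chernoff bounds state that a sum $Y$ of independent indicators with mean $M$ satisfies
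\[ \Pr(Y\le M-t)\le e^{-t^2/(2M)},\qquad \Pr(Y\ge M+t)\le e^{-t^2/(2M+2t/3)}. \]
Pinsker's inequality states that $\|p-q\|_1^2\le2\sum_ip_i\ln(p_i/q_i)$ for probability vectors $p,q$. The Local Lemma~\cite{EL,MR} states that finitely many events can be avoided simultaneously if each has probability at most $p$ and is mutually independent of all but at most $b$ of the others, where $ep(b+1)\le1$.

By a \emph{circulation} we mean a probability distribution $\mu$ on the arcs of $D$ such that the tail and the head of a random arc have the same distribution, and no two opposite arcs both have positive probability. The common distribution of the tail and the head is always denoted by $\nu$, and $\nu(g)=\sum_v\nu_vg_v$. Put
\[ H(\mu)=\sum_{u,v}\mu(u,v)\ln\frac{\mu(u,v)}{\nu_uP(u,v)} . \]
We say that $\mu$ is \emph{$\sigma$-tight} if $H(\mu)\le\sigma^2/2$.

\begin{observation}\label{tight}
If $\mu$ is $\sigma$-tight and $f_v=\nu_v/\pi_v$, then
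\begin{gather}
\sum_{u,v}|\mu(u,v)-\nu_uP(u,v)|\le\sigma,\label{t1}\\
\nu(Pg)\le\nu(g)+\sigma\max g\quad\text{for every }g\ge0,\label{t2}\\
\sum_{u,v}\pi_uP(u,v)|f_u-f_v|\le2\sigma.\label{t3}
\end{gather}
\end{observation}

\begin{proof}
Pinsker's inequality gives~\eqref{t1}, which implies~\eqref{t2}. The numbers $\pi_uP(u,v)f_v$ form a probability distribution on the arcs. Since $\sum\mu(u,v)\ln(f_u/f_v)=0$, the relative entropy of $\mu$ with respect to it is again $H(\mu)$. So both $\pi_uP(u,v)f_v$ and $\pi_uP(u,v)f_u$ are within $\ell_1$-distance $\sigma$ of $\mu$, and~\eqref{t3} follows.
\end{proof}

The next lemma refines the weighting argument of~\cite{Alon,GKP,KS} by extracting a circulation from its failure.

\begin{lemma}\label{finish}
Let $A\subseteq V$, and let $q=(2-\alpha)k$ be an integer, where $0<\alpha\le1/2$. If $V\setminus A$ cannot be partitioned into $q$ stable sets, then there is a circulation $\mu$ with
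\[ \sum_v\nu_vP(v,A)\le H(\mu)\le-\sum_v\nu_v\ln\bigl(1-\alpha+P(v,A)\bigr). \]
\end{lemma}

\begin{proof}
Let $U=V\setminus A$, and let $y$ be a probability vector on $U$. For $u,v\in U$, let $w_{uv}(y)$ be the largest value of $y$ at the tail of an arc joining $u$ and $v$, or $0$ if there is no such arc. For $t>0$ put
\[ \Psi_v(y)=\frac{1}{qc_v}\Bigl(t+\sum_{u\in U}w_{uv}(y)\Bigr). \]
Brouwer's theorem, applied to $\Psi/\|\Psi\|_1$, yields a positive $y$ with $\Psi(y)=\lambda y$ for some $\lambda>0$.

Suppose that $\lambda\le1$, so that $\sum_uw_{uv}<qc_vy_v$ for all $v$. Take a $q$-colouring of $U$ minimising the total weight of monochromatic pairs. The monochromatic pairs containing $v$ weigh less than $c_vy_v$ in total, since otherwise we could recolour $v$. Each out-neighbour of $v$ in its colour contributes at least $y_v$. Thus all colour classes are stable, a contradiction.

Hence $\lambda>1$. Letting $t\to0$ along a subsequence, we obtain a probability vector $y$ with $qc_vy_v\le\sum_uw_{uv}(y)$ for all $v\in U$. Form $D'$ from $D[U]$ by keeping, from each pair of opposite arcs, only one whose tail has the larger value of $y$. Then
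\[ qc_vy_v\le|N^+(v)\cap U|\,y_v+\sum_{uv\in D'}y_u . \]
Put $s_v=1-\alpha+P(v,A)$ and $x_v=d^+(v)y_v$. Let $M(u,v)=P(u,v)/s_v$ for $uv\in D'$, and $M(u,v)=0$ otherwise. The last inequality says that $x\le xM$. Therefore some irreducible principal submatrix of $M$ has spectral radius $\rho\ge1$. Let $g$ be its positive right eigenvector. On the corresponding set of vertices, $Q(u,v)=M(u,v)g_v/(\rho g_u)$ is a stochastic matrix. If $\nu$ is its stationary distribution, then $\mu(u,v)=\nu_uQ(u,v)$ is a circulation, and
\[ H(\mu)=-\ln\rho-\sum_v\nu_v\ln s_v . \]
This gives the upper bound. Since $Q(v,\cdot)$ vanishes on $A$, Jensen's inequality gives
\[ \sum_uQ(v,u)\ln\frac{Q(v,u)}{P(v,u)}\ge-\ln(1-P(v,A))\ge P(v,A), \]
and the lower bound follows.
\end{proof}

Fix
\[ J=3600,\qquad \beta=\frac1{50J},\qquad \theta=\frac18\Bigl(\frac{\beta}{20}\Bigr)^J. \]
An out-neighbour $u$ of $v$ is \emph{close} to $v$ if $P(u,N^+(v))>1-\beta/8$. A vertex $v$ is \emph{good} if $c_v\le J$ and at most $\beta d^+(v)$ of its out-neighbours are close to it.

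\begin{lemma}\label{good}
Let $\sigma$ be a sufficiently small absolute constant, and let $\mu$ be $\sigma$-tight. If $\nu(\{v:c_v\le J\})\ge1/4$, then the good vertices have $\nu$-measure at least $\theta$.
\end{lemma}

\begin{proof}
Let $n_c=\nu(\{v:c_v\le c\})$, so $n_1=0$. Take the largest $c\in\{2,\dots,J\}$ with $n_{c-1}\le\beta n_c/20$. Then $n_c\ge2\theta$. By~\eqref{t2},
\[ \sum_v\nu_vP(v,\{u:c_u<c\})\le n_{c-1}+\sigma\le\beta n_c/10 . \]
So the vertices $v$ with $P(v,\{u:c_u<c\})>\beta/2$ have measure at most $n_c/5$.

Let $g_u=P(u,\{z:\mu(u,z)=0\})$. By~\eqref{t1} and~\eqref{t2}, $\nu(Pg)\le2\sigma$. Consider a vertex $v$ of out-degree $d$, let $F$ be the set of its close out-neighbours of out-degree at least $d$, and write $|F|=yd$. Every $u\in F$ satisfies $d^+(u)\le2d$ and $|N^+(v)\setminus N^+(u)|\le\beta d/8$. Hence at least $|F|-\beta d/8-2g_ud$ arcs from $u$ to $F$ lie in the support of $\mu$. This support has at most $|F|^2/2$ arcs inside $F$, as it contains no opposite arcs. Summing over $u\in F$ and dividing by $d^2$, we get
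\[ y^2-\beta y/8-2(Pg)_v\le y^2/2 . \]
Thus $y>\beta/2$ implies $(Pg)_v\ge\beta^2/32$, and the vertices with $y>\beta/2$ have measure at most $64\sigma/\beta^2\le n_c/5$.

All the remaining vertices with $c_v=c$ are good. Their measure is at least $(1-\beta/20-2/5)n_c\ge\theta$.
\end{proof}

We shall have several ways of choosing a random stable set, and the best one will depend on the circulation. The following lemma allows us to combine them so as to serve all tight circulations at once. Its proof uses the relabelling known as an expansion move~\cite{BVZ}.

\begin{lemma}\label{glue}
Let $S\subseteq V$ and $\Lambda>0$, and let $(p^t)_{t\in I}$ be a finite family of real functions on $S$. There is a labelling $\tau:S\to I$ such that the numbers
\[ g_v=p_v^{\tau(v)}-\Lambda P\bigl(v,\{u\in S:\tau(u)\ne\tau(v)\}\bigr) \]
satisfy, for every $t\in I$ and every function $f\ge0$,
\[ \sum_{v\in S}\pi_vf_vg_v\ge\sum_{v\in S}\pi_vf_vp^t_v-\Lambda\sum_{u,v\in S}\pi_uP(u,v)|f_u-f_v| . \]
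\end{lemma}

\begin{proof}
Choose $\tau$ maximising $\sum_{v\in S}\pi_vg_v$. Given $F\subseteq S$, relabel all vertices of $F$ with $t$. The new value of $g_v$ is at least $p_v^t-\Lambda P(v,S\setminus F)$ if $v\in F$, and at least $g_v-\Lambda P(v,F)$ if $v\in S\setminus F$. By maximality, the required inequality holds for the indicator function of $F$. Now take $F=\{v\in S:f_v>z\}$ and integrate over $z>0$.
\end{proof}

\section{Random stable sets}\label{sec:random}

We first fix some further absolute constants. Let $t_0=40/\beta^2$, and
\[ \kappa=\frac12\min_{2\le c\le J,\ 0\le j\le J}e^{-ct_0}\frac{(ct_0)^j}{j!},\qquad \gamma_0=\frac{\kappa^5}{32},\qquad \gamma_1=\frac{\gamma_0\theta}{2}. \]
Choose a positive $\eta\le\gamma_1/10$ such that $1/\eta$ is an integer, and put
\[ h=\eta/4,\qquad T=176/\eta,\qquad R=T/h,\qquad \Lambda=144/h . \]
Note that $\gamma_0,\gamma_1,h\le1/J$ and $T\ge10t_0$. Fix a positive $\sigma\le\eta/(2\Lambda)$ for which Lemma~\ref{good} holds. From now on $k$ is sufficiently large in terms of all the constants.

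Let $S\subseteq V$ and $o:S\to[0,1]$. The \emph{offset} $o_v$ will be the load at $v$ caused by vertices coloured earlier. Consider the following process with steps $1,\dots,R$. At each step, every vertex of $S$ \emph{rings} with probability $h/k$. When $u$ rings, every in-neighbour $v\in S$ of $u$ hears an \emph{alarm} along the arc $vu$. In addition, at each step, $v$ hears a dummy alarm with probability $h/k$ along each arc from $v$ to $V\setminus S$. All rings and dummy alarms are independent. Thus the number of alarms heard by $v$ at one step is binomial with mean $c_vh$.

Let $Y_0=\emptyset$. At step $t$, let $Y'_t$ consist of $Y_{t-1}$ and the vertices which ring. Let $Y_t$ consist of those $v\in Y_t'$ which satisfy
\[ L_v(Y_t')\le1-o_v-h \]
and have heard fewer than $2c_v$ alarms at the steps following their last ring. Put
\[ p^t_v=k\Pr(v\in Y_t),\qquad \bar p=\frac1R\sum_{t=1}^Rp^t . \]

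\begin{lemma}\label{process}
For every $v\in S$ we have $p_v^t\le12$ for all $t$, and
\[ \bar p_v+(P\bar p)_v+o_v\ge1-\eta . \]
If $v$ is good and $o_v=0$, then the right-hand side may be increased by $\gamma_0$.
\end{lemma}

\begin{proof}
Write $c=c_v$. It is convenient to let the alarms continue after step $R$. Let $\varphi_j$ be the probability that $v$ hears fewer than $2c$ alarms in $j$ given steps. Then $\varphi_j\le e^{1-jh/4}$: this is trivial if $jh<4$, and otherwise follows from the Chernoff bound, as $c\ge2$. Hence
\[ h\sum_{j\ge0}\varphi_j\le12,\qquad \sum_{j\ge0}j\varphi_j\le44/h^2 . \]
Summing over the time of the last ring of $v$, we obtain $p^t_v\le12$.

Let $n_s=|N^+(v)\cap Y_{s-1}|$. Let $U_s$ be the number of $t\ge s$ such that $n_s$ plus the number of alarms heard by $v$ at steps $s,\dots,t$ is at most $(1-o_v-h)c$. Given $n_s$, Wald's identity for the stopping time $U_s+1$ yields
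\[ ch\,\E(U_s+1\mid n_s)\ge(1-o_v-h)c-n_s . \]
Also $\Pr(U_s\ge j)\le\varphi_j$, so
\[ \sum_{s=1}^R\E\max\{U_s-(R-s+1),0\}\le\sum_jj\varphi_j\le44/h^2 . \]
For $s\le t\le R$, let $\mathcal E_{s,t}$ be the event that $v$ rings at step $s$, does not ring at steps $s+1,\dots,t$, and $U_s\ge t-s+1$. For fixed $t$ these events are disjoint, and each implies $v\in Y_t$. The rings of $v$ from step $s$ on are independent of $U_s$. Consequently, the events $\mathcal E_{s,t}$ contribute to $\bar p_v$ at least
\begin{multline*}
\Bigl(1-\frac Tk\Bigr)\frac hR\sum_{s=1}^R\E\min\{U_s,R-s+1\}\\
\ge1-o_v-(P\bar p)_v-2h-\frac{44}T-\frac Tk .
\end{multline*}
Here we used that $\frac1R\sum_s\E n_s/c\le(P\bar p)_v$, since $Y_0=\emptyset$. The last three terms total at most $\eta$, which proves the inequality.

Now let $v$ be good with $o_v=0$. The load condition at $v$ then allows exactly $c-1\ge1$ out-neighbours. We show that, with probability bounded away from zero, an out-neighbour arrives and leaves again while $v$ stays. The events $\mathcal E_{s,t}$ take no account of such departures.

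Let $n=t_0/h$, and call $n$ consecutive steps a \emph{window}. As $k\to\infty$, the number of alarms heard by $v$ in a window tends to the Poisson distribution with mean $ct_0$. So it takes each of the values $0,\dots,J$ with probability at least $\kappa$. If $u\in N^+(v)\cap S$ is not close to $v$, then at least $\beta d^+(u)/10$ arcs go from $u$ to vertices outside $N^+(v)\cup\{v\}$. Say that $u$ is \emph{flushed} in a window if it hears at least $2c_u$ alarms along such arcs in it. By the Chernoff bound, this fails with probability at most $e^{-\beta t_0/40}\le\beta$. Being flushed is independent of the rings of $v$ and of the alarms heard by $v$.

For $n<s\le R-4n$, let $I_0,\dots,I_4$ be consecutive windows such that $I_1$ starts at step $s$. Let $\mathcal G_s$ be the event that $v$ rings at step $s$ and at no other step of $I_1\cup\dots\cup I_4$, and that the following hold:
\begin{itemize}
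\item[(i)] $v$ hears no alarm in $I_0$, and $n_s=0$;
\item[(ii)] $v$ hears exactly one alarm in $I_1$, along an arc $vu$ such that $u$ is not close to $v$;
\item[(iii)] $v$ hears no alarm in $I_2$, and if $u\in S$, then $u$ is flushed in $I_2$;
\item[(iv)] $v$ hears exactly $c-1$ alarms in $I_3$ and none in $I_4$.
\end{itemize}
Condition on $v$ hearing no alarm in $I_0$. Then an out-neighbour of $v$ in $Y_{s-1}$ must belong to $Y_{s-n-1}$, and must be close to $v$ or not flushed in $I_0$. The conditional mean of $n_s$ is thus at most $(12/k)\cdot2\beta kc<1/2$. So (i) has probability at least $\kappa/2$. Given the preceding conditions, (ii) and (iii) each have probability at least $\kappa/2$, and (iv) has probability at least $\kappa^2$. Therefore
\[ \Pr(\mathcal G_s)\ge\frac{\kappa^5}{8}\cdot\frac h{2k}. \]

Suppose $\mathcal G_s$ holds. During $I_1\cup I_2$, no out-neighbour of $v$ other than $u$ is present, and at the end of $I_2$ none is. During $I_3\cup I_4$ at most $c-1$ are present. As $v$ hears only $c<2c$ alarms, $v\in Y_t$ for all $t\in I_4$. For these $t$, the last ring of $v$ was at step $s$, while $\mathcal E_{s,t}$ fails because $c>(1-h)c$. So the events $\mathcal G_s$ contribute to $\bar p_v$ an additional amount of at least
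\[ \frac kR\,(R-5n)\,n\,\frac{\kappa^5h}{16k}\ge\frac{t_0\kappa^5}{32}\ge\gamma_0 . \qedhere \]
\end{proof}

We can now construct the random sets used in the main proof.

\begin{lemma}\label{random}
There is an absolute constant $\lambda_0\in(0,1/2]$ with the following property. To every $S\subseteq V$ and $o:S\to[0,1]$ one can assign random sets $Z\subseteq X\subseteq S$, determined by independent variables $(\xi_v)_{v\in S}$, such that the following hold, where $x_v=k\Pr(v\in Z)$.
\begin{itemize}
\item[(a)] Every $v\in Z$ satisfies $L_v(Z)+o_v<1$.
\item[(b)] The event $v\in X$ depends only on $\xi_v$ and has probability at most $T/k$. The event $v\in Z$ depends only on the variables within distance $R+1$ from $v$ in $D[S]$, and $x_v\le12$.
\item[(c)] For some $\lambda\ge\lambda_0\delta/k$ and all $v\in S$,
\[ \E\exp\bigl(\lambda((Px)_v-L_v(Z))\bigr)\le e^{\lambda\eta}. \]
\item[(d)] Let $V=B\cup S_1\cup\dots\cup S_l$ be a partition, and let offsets be given on each $S_j$. Let $o$ and $x$ be the functions on $V$ which vanish on $B$ and agree on each $S_j$ with those belonging to $S_j$. Then every $\sigma$-tight circulation satisfies
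\[ \nu(o+x)\ge\tfrac12+\gamma_1-2\eta-\nu(B). \]
\end{itemize}
\end{lemma}

\begin{proof}
Let $C$ be a constant which is sufficiently large in terms of $\eta$. Note that $(Px)_v=\E L_v(Z)$.

\smallskip
\emph{Case 1: $\delta\le Ck$.} Apart from $Y_1,\dots,Y_R$, we use one more random set $Y_*$. Let each vertex of $S$ ring just once with probability $0.9/k$, independently. Let $Y_*$ consist of the ringing vertices $v$ at which the ringing vertices have load at most $1-o_v-h$, and put $p^*_v=k\Pr(v\in Y_*)$. This load has mean at most $0.9$ and variance at most $0.9/c_v$. By Chebyshev's inequality,
\begin{equation}\label{short}
p^*_v\ge0.9(1-360/c_v)\ge0.8\quad\text{if $c_v>J$ and $o_v\le0.02$.}
\end{equation}

Apply Lemma~\ref{glue} to the functions $p^t$, $t\in\{*,1,\dots,R\}$, and let $\tau$ be the resulting labelling. Generate each of the sets $Y_t$ by a separate, independent run. Let $X$ consist of the vertices $v$ which ring in the run for $\tau(v)$, and let
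\begin{align*}
Z'&=\{v\in S:v\in Y_{\tau(v)}\},\\
Z&=\bigl\{v\in Z':L_v(\{u\in Z':\tau(u)\ne\tau(v)\})<h\bigr\}.
\end{align*}
Let $\xi_v$ record the rings of $v$ and its dummy alarms in all the runs. Then (a) and (b) hold. Since $\E L_v(Z)^2\le\E L_v(X)^2\le2T^2$ and $e^{-y}\le1-y+y^2/2$ for $y\ge0$, the expectation in (c) is at most $e^{\lambda^2T^2}$. Thus (c) holds with $\lambda=\eta/T^2$, provided that $\lambda_0\le\eta/(CT^2)$.

By the independence of the runs and Markov's inequality,
\[ x_v\ge p_v^{\tau(v)}-\frac{144}{h}P\bigl(v,\{u\in S:\tau(u)\ne\tau(v)\}\bigr). \]
In the setting of (d), combine the functions $p^t$ and $\bar p$ of the sets $S_j$ into functions on $V$. Summing Lemma~\ref{glue} over $j$, with $f=\nu/\pi$, and using~\eqref{t3}, we get $\nu(x)\ge\nu(p^t)-2\Lambda\sigma$ for each label $t$. Hence
\begin{equation}\label{best}
\nu(x)\ge\max\{\nu(\bar p),\nu(p^*)\}-\eta .
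\end{equation}
Let $G$ be the set of good vertices $v\notin B$ with $o_v=0$. By Lemma~\ref{process} and~\eqref{t2}, and since $12\sigma\le\eta$,
\begin{equation}\label{long}
2\nu(\bar p)+\nu(o)\ge1-2\eta-\nu(B)+\gamma_0\nu(G).
\end{equation}

Suppose first that $\nu(\{v:c_v\le J\})\ge1/4$. Loads at $v$ are multiples of $1/c_v$, so rounding $o_v$ down to a multiple of $1/c_v$ does not change the meaning of (a). We therefore agree that, at vertices with $c_v\le J$, the construction above replaces any offset smaller than $1/J$ by $0$. This preserves (a) and only makes (d) harder, so we may assume that there are no such positive offsets. Lemma~\ref{good} then gives $\nu(G)\ge\theta-\nu(B)-J\nu(o)$. As $\gamma_0J\le1$, it follows from~\eqref{long} that
\[ \nu(o+\bar p)\ge\tfrac12+\gamma_1-\eta-\nu(B). \]
The same inequality follows from~\eqref{long} if $\nu(o)\ge0.002$, because $\gamma_1\le0.001$. In the remaining situation, the vertices with $c_v>J$ and $o_v\le0.02$ have measure at least $0.75-0.1$, so $\nu(p^*)\ge0.52-\nu(B)$ by~\eqref{short}. In each situation, \eqref{best} yields (d).

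\smallskip
\emph{Case 2: $\delta>Ck$.} By Brouwer's theorem there is $r:S\to[0,2]$ with
\[ r_v=2\max\{0,\ 0.9-o_v-(Pr)_v\}\quad\text{for all }v\in S. \]
Put each $v\in S$ in $X$ independently with probability $r_v/k$, and let $Z=\{v\in X:L_v(X)+o_v<1\}$. Clearly (a) and (b) hold. If $r_v>0$, then $\E L_v(X)+o_v<0.9$, so by the Chernoff bound
\[ \Pr(v\notin Z\mid v\in X)\le\rho:=e^{-\delta/(200k)} . \]
Thus $x_v\ge r_v-2\rho$. Averaging the inequality $r_v+2o_v+2(Pr)_v\ge1.8$ and using~\eqref{t2}, we get $\nu(o+x)\ge0.6-\nu(B)-2\sigma-2\rho$, which implies (d).

Finally, let $\lambda=\eta^2\delta/(800k)$. By the Chernoff bound and Markov's inequality,
\[ \Pr\bigl(L_v(X)\le\E L_v(X)-\tfrac\eta4\bigr)\le e^{-4\lambda},\qquad \Pr\bigl(L_v(X\setminus Z)\ge\tfrac\eta4\bigr)\le\frac{8\rho}{\eta}. \]
So $(Px)_v-L_v(Z)$, which never exceeds $2$, exceeds $\eta/2$ with probability at most $9e^{-4\lambda}/\eta$. The expectation in (c) is then at most $e^{\lambda\eta/2}+9e^{-2\lambda}/\eta$, and this is at most $e^{\lambda\eta}$ since $C$ is large. Thus (c) holds if $\lambda_0\le\eta^2/800$.
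\end{proof}

\section{Main result}\label{sec:main}

\begin{theorem}\label{main}
There are absolute constants $\gamma>0$ and $k_0$ such that the following holds for every integer $k\ge k_0$. Every digraph with minimum out-degree $\delta\ge k$ and maximum out-degree at most $e^{\gamma\delta}$ has a $\frac1k$-majority colouring with at most $(2-\gamma)k$ colours.
\end{theorem}

\begin{proof}
Let $W=25/\eta$. Choose $\varepsilon>0$ sufficiently small in terms of all the previous constants, then $\gamma$ sufficiently small in terms of $\varepsilon$, and finally $k_0\ge1/\gamma$ sufficiently large.

We first make the digraph normal. Take two disjoint copies of it and put $c_v=\lfloor d^+(v)/k\rfloor+1$. Then $c_v\ge2$ and $d^+(v)<kc_v\le2d^+(v)$. We can therefore add the missing arcs of a spanning directed cycle, and then further arcs, so that every vertex $v$ has out-degree $kc_v$. Let $D$ be the resulting normal digraph. A partition of its vertex set $V$ into stable sets induces a $\frac1k$-majority colouring of the original digraph. From now on, $\delta$ and $\Delta$ are the minimum and maximum out-degree of $D$, so $\Delta\le e^{2\gamma\delta}$.

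Let $\ell(v)=\lfloor\log_\Delta(1/\pi_v)\rfloor$. If $vu$ is an arc, then $\pi_u\ge\pi_v/\Delta$, and so $\ell(u)\le\ell(v)+1$. For each \emph{shift} $s\in\{1,\dots,W\}$, put
\[ b_s(v)=\lfloor(\ell(v)+s)/W\rfloor,\qquad B_s=\{v:\ell(v)+s\equiv-1\pmod W\}. \]
The sets $B_1,\dots,B_W$ partition $V$. The \emph{blocks} of the shift $s$ are the nonempty sets $\{v\notin B_s:b_s(v)=b\}$, ordered by increasing $b$. Along an arc, $b_s$ increases by at most one, and it can increase only if the tail lies in $B_s$. In particular, no arc goes from a block to a later block.

Within a block $S$, the values of $\pi$ differ by a factor of at most $\Delta^{W-1}$. Since $\pi_u=\sum_v\pi_vP(v,u)$, all in-degrees in $D[S]$ are at most $\Delta^W$. So the underlying graph of $D[S]$ has maximum degree at most $\Delta^{W+1}$.

Let $m_0=\lceil\varepsilon k\rceil$ and $m=Wm_0$. We construct $m$ pairwise disjoint stable sets $A_{s,i}\subseteq V\setminus B_s$, where $1\le s\le W$ and $1\le i\le m_0$. We treat the shifts one after another, and the blocks of each shift in order.

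Suppose that we have reached a block $S$ of the shift $s$. Let $A'$ be the union of the sets of all earlier shifts. For $v\in S$, let $o^{s,i}_v$ be the minimum of $1$ and the load at $v$ of the part of $A_{s,i}$ constructed so far. Independently for $i=1,\dots,m_0$, take the random sets $Z_i\subseteq X_i$ which Lemma~\ref{random} assigns to $S$ and these offsets. For $v\in S$ put
\[ x^{s,i}_v=k\Pr(v\in Z_i),\qquad z_v^{s,i}=o_v^{s,i}+\sum_{u\in S}P(v,u)x^{s,i}_u . \]
We add to $A_{s,i}$ the set $Z_i\setminus(A'\cup Z_1\cup\dots\cup Z_{i-1})$. The sets remain disjoint. They remain stable by Lemma~\ref{random}(a), because no arc enters $S$ from an earlier block.

We choose the outcome so as to avoid two events for each $v\in S$. The first is that
\[ \sum_iL_v(Z_i)<\sum_i\E L_v(Z_i)-2\eta m_0 . \]
By Lemma~\ref{random}(c) and independence, its probability is at most $e^{-\lambda\eta m_0}\le e^{-\lambda_0\eta\varepsilon\delta}$.

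The second event concerns the vertices discarded for the sake of disjointness, and is considered only if $L_v(A')\le13m$. For $u\in S$, let $M_u$ be the number of sets $X_i$ containing $u$. Put $M'_u=M_u$ if $u\in A'$, and $M'_u=\max\{M_u-1,0\}$ otherwise. Then $u$ is discarded from at most $M_u'$ of the sets $Z_i$. The event is that
\[ \sum_{u\in N^+(v)\cap S}M'_u>\eta m_0c_v . \]
The variables $M_u$ are independent, and each is a sum of independent indicators with mean at most $\omega:=Tm_0/k\le2T\varepsilon$. Hence $\E e^{M'_u}\le e^{2\omega}$ for $u\in A'$, while for $u\notin A'$,
\[ \E e^{M'_u}\le1+\sum_{j\ge2}e^{j-1}\frac{\omega^j}{j!}\le e^{2\omega^2}. \]
The exponential moment of the sum is thus at most
\[ \exp(2\omega^2kc_v+26\omega mc_v)=\exp\bigl((2T+26W)\omega m_0c_v\bigr)\le e^{\eta m_0c_v/2}. \]
So the second event has probability at most $e^{-\eta m_0c_v/2}\le e^{-\eta\varepsilon\delta/2}$.

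The union of the two events for $v$ depends only on the variables within distance $R+2$ from $v$ in $D[S]$. It is therefore mutually independent of all but fewer than $\Delta^{(W+1)(2R+5)}$ of the other unions. By the choice of $\gamma$ and $k_0$,
\[ 2e\cdot\exp\bigl(2\gamma\delta(W+1)(2R+5)-\lambda_0\eta\varepsilon\delta\bigr)\le1 . \]
By the Local Lemma we can avoid all these events. We fix such an outcome and pass to the next block.

When all shifts have been treated, let $A=\bigcup_{s,i}A_{s,i}$, and put
\[ a_v=\min\{13,\ L_v(A)/m\}. \]
Let $o^{s,i}$, $x^{s,i}$ and $z^{s,i}$ vanish on $B_s$. We claim that
\begin{equation}\label{pointwise}
a_v\ge\frac1m\sum_{s,i}z_v^{s,i}-3\eta\quad\text{for every }v\in V.
\end{equation}
This is clear if $L_v(A)>13m$, as $z_v^{s,i}\le13$. Otherwise, both events were avoided for $v$ in every shift $s$ with $v\notin B_s$. Hence $\sum_iL_v(A_{s,i})\ge\sum_iz_v^{s,i}-3\eta m_0$ for each $s$, and~\eqref{pointwise} follows by disjointness.

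Let $\mu$ be any $\sigma$-tight circulation, and fix $s$ and $i$. The mean change of $b_s$ along a $\mu$-random arc is zero. So the arcs along which $b_s$ decreases have probability at most $\nu(B_s)$. An arc which enters a block from outside either is such an arc or has its tail in $B_s$. The arcs entering blocks thus have probability at most $2\nu(B_s)$. By~\eqref{t1} and Lemma~\ref{random}(d),
\begin{align*}
\nu(z^{s,i})&\ge\nu(o^{s,i}+x^{s,i})-12\sigma-24\nu(B_s)\\
&\ge\tfrac12+\gamma_1-3\eta-25\nu(B_s).
\end{align*}
The average of $25\nu(B_s)$ over the shifts is $25/W=\eta$. Together with~\eqref{pointwise}, this gives
\begin{equation}\label{dense}
\nu(a)\ge\tfrac12+\gamma_1-7\eta\ge\tfrac12+3\eta
\end{equation}
for every $\sigma$-tight circulation.

It remains to partition $V\setminus A$ into $q=2k-m-\lceil\gamma k\rceil$ stable sets. Write $q=(2-\alpha)k$, and note that
\[ \alpha\le2W\varepsilon+2\gamma,\qquad 1\le\alpha k/m\le1+2\gamma/\varepsilon . \]
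Suppose that there is no such partition, and let $\mu$ be the circulation from Lemma~\ref{finish}. Then $H(\mu)\le-\ln(1-\alpha)\le\sigma^2/2$, so $\mu$ is $\sigma$-tight. Moreover,
\[ \sum_v\nu_v\Bigl(P(v,A)+\ln\bigl(1-\alpha+P(v,A)\bigr)\Bigr)\le0 . \]
This remains true if $P(v,A)$ is replaced by $ma_v/k$, which is not larger. We have $|ma_v/k-\alpha|\le12\alpha$, and $\ln(1+y)\ge y-y^2$ for $y\ge-1/2$. Hence $2m\nu(a)/k\le\alpha+144\alpha^2$, that is,
\[ \nu(a)\le\frac{\alpha k}{2m}(1+144\alpha)\le\frac12+\eta . \]
This contradicts~\eqref{dense}. So $V$ is a union of $m+q\le(2-\gamma)k$ disjoint stable sets.
\end{proof}

We may assume that $d\le e^{\gamma d}$ for all $d\ge k_0$. The upper bound on the out-degrees is then automatic for out-regular digraphs.

\begin{corollary}\label{regular}
For every $k\ge k_0$, Conjecture~\ref{conj} holds for all out-regular digraphs.
\end{corollary}

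\begin{proof}
Let $d$ be the common out-degree. If $d\ge k$, we apply Theorem~\ref{main}, recalling that $\gamma k\ge1$. If $d\le k-1$, then the underlying graph is $(2k-2)$-degenerate, so it has a proper colouring with $2k-1$ colours.
\end{proof}

We also obtain a directed analogue of the decomposition theorem of Lov\'asz, which needs no assumption on the minimum out-degree. The weighting argument alone gives it with $2k$ parts.

\begin{corollary}\label{partition}
Let $k\ge k_0$ and $p\ge1$ be integers. The vertex set of every digraph with maximum out-degree less than $k(p+1)$ can be partitioned into at most $(2-\gamma)k$ sets, each inducing a subdigraph with maximum out-degree at most $p$.
\end{corollary}

\begin{proof}
Add vertices and arcs so that all out-degrees equal $k(p+1)-1\ge k$, and apply Theorem~\ref{main}.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

In a regular tournament on $2k-1$ vertices, every $\frac1k$-majority colouring is proper. Hence the number of colours in Corollary~\ref{regular} is optimal, the assumption $\delta\ge k$ in Theorem~\ref{main} cannot be weakened to $\delta\ge k-1$, and Corollary~\ref{partition} fails for $p=0$. The essential use of this assumption is in the last part of Lemma~\ref{process}, where $v$ has to survive the arrival of one out-neighbour.

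Our constant $\gamma$ is extremely small and $k_0$ is correspondingly large, so the proof says nothing about $k=2$. For $k\ge k_0$, a counterexample to Conjecture~\ref{conj} would have to contain both a vertex of out-degree less than $k$ and a vertex of out-degree at least $k$, or else have maximum out-degree exponential in its minimum out-degree. The upper bound on the out-degrees was used only to verify the hypothesis of the Local Lemma inside a block.

The factor $2-\gamma$ cannot be replaced by anything smaller than $4/3$.

\begin{observation}
For $k\ge2$, every $\frac1k$-majority colouring of a regular tournament on $4k-1$ vertices uses at least $(4k-1)/3$ colours.
\end{observation}

\begin{proof}
All out-degrees equal $2k-1$. Thus each colour class induces a tournament with maximum out-degree at most one, and so has at most three vertices.
\end{proof}

\begin{problem}
What is the least constant $c$ such that every out-regular digraph of out-degree at least $k$ has a $\frac1k$-majority colouring with $(c+o(1))k$ colours, as $k\to\infty$? Does the same bound hold for all digraphs with minimum out-degree at least $k$?
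\end{problem}

\begin{thebibliography}{99}

\bibitem{AiNan} J. Ai, F. Nan, Majority edge-colourings of hypergraphs, arXiv:2509.22157.

\bibitem{Alon} N. Alon, Splitting digraphs, \emph{Combin. Probab. Comput.} 15 (2006) 933--937.

\bibitem{ALSS} M. Anastos, A. Lamaison, R. Steiner, T. Szab\'o, Majority colorings of sparse digraphs, \emph{Electron. J. Combin.} 28 (2021).

\bibitem{APS} S. Antoniuk, M. Prorok, N. Salia, Strong majority edge-coloring, arXiv:2607.00212.

\bibitem{Baker} B.S. Baker, Approximation algorithms for NP-complete problems on planar graphs, \emph{J. ACM} 41 (1994) 153--180.

\bibitem{BM} W. Ben-Ameur, A. Maddaloni, Fractional majority coloring of digraphs: bounds and inapproximability, arXiv:2610.11997.

\bibitem{Bock} F. Bock, R. Kalinowski, J. Pardey, M. Pil\'sniak, D. Rautenbach, M. Wo\'zniak, Majority edge-colorings of graphs, \emph{Electron. J. Combin.} 30 (2023).

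\bibitem{BVZ} Y. Boykov, O. Veksler, R. Zabih, Fast approximate energy minimization via graph cuts, \emph{IEEE Trans. Pattern Anal. Mach. Intell.} 23 (2001) 1222--1239.

\bibitem{CXY} J. Cai, W. Xia, G. Yan, Some new results on majority coloring of digraphs, \emph{Acta Math. Appl. Sin. Engl. Ser.} 41 (2025).

\bibitem{EL} P. Erd\H{o}s, L. Lov\'asz, Problems and results on 3-chromatic hypergraphs and some related questions, in: \emph{Infinite and Finite Sets}, North-Holland, 1975, 609--627.

\bibitem{GKP} A. Gir\~ao, T. Kittipassorn, K. Popielarz, Generalized majority colourings of digraphs, \emph{Combin. Probab. Comput.} 26 (2017) 850--855.

\bibitem{KKPW} R. Kalinowski, M. Kamyczura, M. Pil\'sniak, M. Wo\'zniak, Strong majority colorings of graphs, arXiv:2605.23828.

\bibitem{KS} F. Knox, R. \v{S}\'amal, Linear bound for majority colourings of digraphs, \emph{Electron. J. Combin.} 25 (2018).

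\bibitem{KOSZW} S. Kreutzer, S. Oum, P. Seymour, D. van der Zypen, D.R. Wood, Majority colourings of digraphs, \emph{Electron. J. Combin.} 24 (2017).

\bibitem{Lovasz} L. Lov\'asz, On decomposition of graphs, \emph{Studia Sci. Math. Hungar.} 1 (1966) 237--238.

\bibitem{MR} M. Molloy, B. Reed, \emph{Graph Colouring and the Probabilistic Method}, Springer, 2002.

\bibitem{PP} P. P\k{e}ka{\l}a, J. Przyby{\l}o, On strong majority edge colourings with few colours, arXiv preprint, August 2026.

\end{thebibliography}
\end{document}
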